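\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title[Nowhere twice differentiable solutions]{Nowhere twice differentiable solutions of fully nonlinear elliptic equations with almost quadratic degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial regularity, fully nonlinear elliptic equations, viscosity solutions}
\subjclass[2020]{35B65, 35J60, 35J70, 35D40}

\begin{document}

\begin{abstract}
For every $p>2$ and every sufficiently large dimension, we construct a real analytic, rotation invariant operator $F$ with $c(1+\|M\|)^{-p}I\le DF(M)\le I$, and a $C^{1,\alpha}$ viscosity solution of $F(D^2u)=0$ that is twice differentiable at no point. Thus a strictly elliptic equation may have no partial regularity at all, even if it degenerates only slightly faster than the special Lagrangian equation, for which $p=2$. The proof rests on a function whose upper and lower contact points stay almost as far apart as Lipschitz continuity allows.
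\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement}

We study the set of regular points of a viscosity solution of
\begin{equation}\label{eq}
F(D^2u)=0\quad\text{in }B_1\subseteq\R^n .
\end{equation}
The operator $F$ is smooth and strictly elliptic, meaning that the matrix $DF(M)$ is positive definite for every $M$. No convexity is assumed, and the ellipticity may deteriorate as $\|M\|\to\infty$.

By the small perturbation theorem of Savin \cite{Savin}, a solution of such an equation is smooth near each point at which it has a second order Taylor expansion. Partial regularity is therefore a matter of finding such points. If $F$ is uniformly elliptic, almost every point will do, by a theorem of Trudinger \cite{Tru}. If in addition $DF$ is uniformly continuous, Armstrong, Silvestre and Smart \cite{ASS} deduced from Lin's estimate \cite{Lin} that the singular set has Hausdorff dimension less than $n$; see \cite{GH,ST} for recent refinements. Without uniform ellipticity, twice differentiability has been obtained from the structure of particular equations, for instance by Shankar and Yuan \cite{SY} for $\sigma_2$ and by Fan \cite{Fan} for $\sigma_k$.

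Singular solutions are known for uniformly elliptic equations \cite{NV1,NTV,Four} and for the special Lagrangian equation $\sum_i\arctan\lambda_i(D^2u)=\text{const}$ \cite{NV2,WY,MS}. All of these examples are smooth off a closed null set.

This leaves the question of whether a solution of a strictly elliptic equation must be smooth on a dense open set, or at least near one point. Polynomial decay of the ellipticity is the case of most interest, since the special Lagrangian operator has $DF(M)=(I+M^2)^{-1}$. We know of no published answer. Our main result is that the answer is negative for every power decay faster than quadratic.

\begin{theorem}\label{main}
For every $p>2$ there is $n_0$ with the following property. If $n\ge n_0$, there exist a real analytic function $F$ of $M\in\Sym_n$, depending only on the eigenvalues of $M$, and constants $c,\alpha>0$ such that
\[
c(1+\|M\|)^{-p}I\le DF(M)\le I\quad\text{for all }M\in\Sym_n,
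\]
and \eqref{eq} has a viscosity solution $u\in C^{1,\alpha}(B_1)$ that is not twice differentiable at any point. In fact, at no point can $u$ be touched both from above and from below by $C^2$ functions.
\end{theorem}

By comparison, the Dirichlet problem with the boundary values of $u$ has no classical solution in any ball compactly contained in $B_1$. Moreover, $u$ solves every equation whose operator differs from $F$ by at most a small multiple of $(1+\|M\|)^{-p/2}$; see \eqref{strict}.

We do not treat $p\le2$, so the theorem does not decide partial regularity for the special Lagrangian equation. It does show that a proof in all dimensions based only on analyticity, symmetry and these bounds on $DF$ cannot afford to lose any power of $\|M\|$. The dimension $n_0$ that we obtain is very large and tends to infinity as $p\downarrow2$.

As in \cite{NV1}, we construct the function first and the operator afterwards. The difficulty is that roughness usually comes with dense local maxima and minima, which no strictly elliptic equation tolerates. We need a rough function whose upper contact points keep away from its lower ones. Call $X$ an \emph{upper Hessian} of $g$ at $x$ if $X=D^2\varphi(x)$ for some $\varphi\in C^2$ such that $g-\varphi$ has a local maximum at $x$. \emph{Lower Hessians} are defined with local minima.

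\begin{theorem}[Separation of contact points]\label{sep}
For every $q>1$ there exist $m\in\mathbb N$, constants $c,\alpha>0$ and a function $g\in C^{1,\alpha}_{\rm loc}(\R^m)$ such that, for all $\rho\ge1$, the following holds. If $g$ has an upper Hessian $X\le\rho I$ at $x$ and a lower Hessian $Y\ge-\rho I$ at $y$, then
\[
|x-y|\ge c\rho^{-q}.
\]
\end{theorem}

The conclusion fails for $q<1$ for every locally Lipschitz $g$. Indeed, for large $\rho$ the functions $g-\frac\rho2|x|^2$ and $g+\frac\rho2|x|^2$ have, respectively, a local maximum and a local minimum within distance $C/\rho$ of the origin.

The closest earlier work that we know is of first order. Tran and Yu \cite{TY} construct a nowhere differentiable function whose superdifferential and subdifferential have disjoint closed graphs, and from it a pathological Hamilton--Jacobi equation. Theorem~\ref{sep} is a quantitative second order counterpart.

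We obtain $g$ by adding faster and faster oscillations, in the manner of Nash \cite{Nash}. Each stage makes the Hessian large at every point, while preserving one direction of convexity and one of concavity. These two directions cannot in general be chosen continuously. In high dimension, however, a generic matrix field has no eigenvalue of large multiplicity, and this leaves many directions free for oscillation. To reach exponents near $1$, we localize on ellipsoids adapted to the Hessian rather than on balls.

\medskip
\textbf{Structure of the article:}
Sections~\ref{notation} and~\ref{prelim} fix notation and record two auxiliary facts. Section~\ref{pfmain} derives Theorem~\ref{main} from Theorem~\ref{sep}. In Section~\ref{free} we select the directions of oscillation, and in Section~\ref{pfsep} we run the iteration that proves Theorem~\ref{sep}.

\section{Preliminaries and proof of the main result}

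\subsection{Conventions and notation}\label{notation}

We write $\Sym_n$ for the symmetric $n\times n$ matrices, $\|M\|$ for the operator norm and $\lambda_1(M)\le\dots\le\lambda_n(M)$ for the eigenvalues. We set $M(v):=v\cdot Mv$, and $|A|\preceq B$ stands for $-B\le A\le B$. A function on $\Sym_n$ is \emph{invariant} if it depends only on the eigenvalues.

A continuous function $u$ is a viscosity solution of \eqref{eq} if $F(X)\ge0$ for each of its upper Hessians $X$ and $F(Y)\le0$ for each of its lower Hessians $Y$.

\subsection{Preliminaries}\label{prelim}

We use the following theorem of Wongkew \cite{Won}. Let $V\subseteq\R^D$ be a real algebraic set of codimension at least $\kappa$, let $B$ be any ball of radius $r$, and let $0<\delta\le r$. Then
\[
|\{y\in B:\operatorname{dist}(y,V)\le\delta\}|\le C(\delta/r)^\kappa|B|,
\]
where $C$ depends only on $D$ and on the degrees of the polynomials defining $V$.

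\begin{lemma}\label{mult}
Let $1\le k<m$, $0<\delta\le r$ and $A\in\Sym_m$. If $E$ is uniformly distributed in the ball of $\Sym_m$ with center $0$ and radius $r$, then
\[
\mathbb P\big(\lambda_{k+1}(A+E)-\lambda_1(A+E)\le\delta\big)\le C(m)\,(\delta/r)^{k^2/2}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the set of matrices with an eigenvalue of multiplicity at least $k+1$. It is algebraic, since it is defined by the condition that the characteristic polynomial and its first $k$ derivatives have a common root. Counting parameters shows that its codimension is $\frac12(k+1)(k+2)-1\ge k^2/2$. On the event in question, $A+E$ lies within $C\delta$ of $V$, and Wongkew's theorem applies.
\end{proof}

\begin{lemma}\label{smooth}
Let $F_0:\Sym_n\to\R$ be Lipschitz and invariant, with
\[
c(1+\|M\|)^{-p}I\le DF_0(M)\le CI\quad\text{a.e.}
\]
Let $\eps$ be a positive, continuous, invariant function. Then there is a real analytic invariant $F$ with $|F-F_0|\le\eps$ that satisfies the same bounds with $c/2$ and $2C$ in place of $c$ and $C$.
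\end{lemma}

\begin{proof}
Take a locally finite smooth partition of unity $\{\psi_i\}$ with compact supports and mollifiers $\zeta_i$. Put $F_1:=\sum_i\psi_i\,(F_0*\zeta_i)$, so that
\[
DF_1=\sum_i\psi_i\,(DF_0*\zeta_i)+\sum_i(F_0*\zeta_i-F_0)\,D\psi_i .
\]
If the supports of the $\zeta_i$ are small enough, $F_1$ satisfies the required inequalities strictly. By Whitney's theorem \cite[Lemma~6]{Whi}, a real analytic function approximates $F_1$ and $DF_1$ to within any prescribed positive continuous function. Averaging this function over conjugation by $O(n)$ preserves analyticity and the inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

We add variables in which the solution is quadratic, so that certain eigenvalues of its Hessian record the position.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q:=p/2$, take $m$ and $g$ from Theorem~\ref{sep}, and let $n\ge n_0:=m+(m+1)^2$.

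\setcounter{step}{0}
\begin{step}[The function]
For $x\in\R^m$ with $|x|<1$, set
\[
\ell_i(x):=3i+x_i\quad(1\le i\le m),\qquad \ell_{m+1}(x):=6m-(x_1+\dots+x_m).
\]
These numbers increase with $i$, and their sum is constant. Let $\Lambda(x)\in\Sym_{n-m}$ be the diagonal matrix in which each of $\ell_1(x),\dots,\ell_m(x)$ occurs $m+1$ times and $\ell_{m+1}(x)$ fills the remaining places, of which there are at least $m+1$. Define
\[
u(x,z):=g(x)+\tfrac12z\cdot\Lambda(x)z,\qquad (x,z)\in B_1\subseteq\R^m\times\R^{n-m}.
\]

Let $X$ be an upper Hessian of $u$ at $(x,z)$, with diagonal blocks $X_x$ and $X_z$. Since $\Lambda$ is affine, $X_x$ is an upper Hessian of $g$ at $x$. Also $X_z\ge\Lambda(x)$. The analogous statements hold for a lower Hessian $Y$ at $(y,z')$. The interlacing inequalities $\lambda_l(M)\le\lambda_l(M_z)\le\lambda_{l+m}(M)$ then give
\begin{equation}\label{code}
\lambda_{i(m+1)}(X)\ge\ell_i(x),\qquad \lambda_{i(m+1)}(Y)\le\ell_i(y)\qquad(1\le i\le m+1).
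\end{equation}
By Theorem~\ref{sep}, $x\ne y$. Hence $u$ is nowhere touched from both sides, and so it is nowhere twice differentiable.
\end{step}

\begin{step}[A gap between upper and lower Hessians]
With $X$ and $Y$ ranging over all upper and lower Hessians of $u$, define
\begin{align*}
d_+(M)&:=\min\Big\{1,\ \inf_Y\max_l\big(\lambda_l(M)-\lambda_l(Y)\big)_+\Big\},\\
d_-(M)&:=\min\Big\{1,\ \inf_X\max_l\big(\lambda_l(X)-\lambda_l(M)\big)_+\Big\}.
\end{align*}
Both functions are invariant and Lipschitz, $d_+$ is nondecreasing, and $d_-$ is nonincreasing. We claim that
\begin{equation}\label{gap}
d_+(M)+d_-(M)\ge c(1+\|M\|)^{-q}.
\end{equation}
Suppose that $\max\{d_+(M),d_-(M)\}<t<1$. Then there are $X$ at a point $(x,z)$ and $Y$ at a point $(y,z')$ with
\[
\lambda_l(X)-t\le\lambda_l(M)\le\lambda_l(Y)+t\quad\text{for all }l.
\]
By \eqref{code}, $\ell_i(x)-\ell_i(y)\le2t$ for every $i$. These differences sum to zero, so $|x-y|\le Ct$. On the other hand, $X_x\le\rho I$ and $Y_x\ge-\rho I$ with $\rho=1+\|M\|$. Theorem~\ref{sep} gives $|x-y|\ge c\rho^{-q}$, and \eqref{gap} follows.
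\end{step}

\begin{step}[The operator]
Since $q>1$, the function
\[
G(M):=1+\sum_{l=1}^n\int_{-\infty}^{\lambda_l(M)}(1+s^2)^{-q/2}\,ds
\]
is bounded. It is smooth and invariant, with $DG(M)=(I+M^2)^{-q/2}$. Put
\[
F_0(M):=d_+(M)\,G(M)-d_-(M)\,G(-M).
\]
The monotonicity of $d_\pm$ and \eqref{gap} imply, almost everywhere,
\[
CI\ge DF_0(M)\ge\big(d_+(M)+d_-(M)\big)(I+M^2)^{-q/2}\ge c(1+\|M\|)^{-p}I.
\]
For upper and lower Hessians we have $d_-(X)=0$ and $d_+(Y)=0$. Using \eqref{gap} again, we see that $F_0$ satisfies
\begin{equation}\label{strict}
F(X)\ge c(1+\|X\|)^{-q},\qquad F(Y)\le-c(1+\|Y\|)^{-q}
\end{equation}
in place of $F$. Apply Lemma~\ref{smooth} with $\eps(M)=\frac c2(1+\|M\|)^{-q}$ and divide by a constant. The resulting operator $F$ has the stated properties and satisfies \eqref{strict} with a smaller $c$. Thus $u$ is a viscosity solution of \eqref{eq}.\qedhere
\end{step}
\end{proof}

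\section{Free directions}\label{free}

Fix $\eta\in(0,\frac1{10}]$ with $1/\eta\in\mathbb N$, and set $m:=1000\,\eta^{-4}$ and $k:=\eta m$. From now on $C$ and $c$ depend only on $\eta$, and $\Theta$ is a parameter that is large in terms of $\eta$. We put
\[
T:=\Theta^{\eta},\qquad \mu:=\Theta^{-1-\eta},\qquad R:=\Theta^{1-6\eta},\qquad \tau:=\Theta^{-\eta^2/100}.
\]
Then $\tau^{k^2/2}=\Theta^{-5m}$. Let $\mathcal N$ be a set of at most $C\Theta^{3m}$ points of the torus $\R^m/\mathbb Z^m$ such that every point lies within $\Theta^{-3}$ of $\mathcal N$.

A \emph{field} is a Lipschitz, $\mathbb Z^m$-periodic, matrix valued function. Bounds on the directional derivative $\partial_h$ of a field are meant for almost every $x$ and all $h\in\R^m$.

A \emph{configuration of size $\Theta$} consists of a function $g\in C^\infty(\R^m)$ with periodic Hessian and symmetric fields $Q,P_+,P_-$ that satisfy the following conditions, where $|h|_x:=(Q(x)(h)/\mu)^{1/2}$.
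\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} $I\le Q\le\Theta I$ and $\det Q\ge\Theta^{(1-3\eta)m}$.
\item\label{c2} $|D^2g|\preceq Q$ and $\tau Q\le P_\pm\le Q+RI$.
\item\label{c3} $|\partial_hQ|\preceq|h|_xQ$, \ $|\partial_hD^2g|\preceq|h|_xQ$ \ and \ $|\partial_hP_\pm|\preceq|h|_xP_\pm$.
\item\label{c4} At each point and for each sign, $\pm D^2g(v)\ge P_\pm(v)$ for some $v\neq0$.
\end{enumerate}
The ellipsoids $\{h:|h|_x\le1\}$ give the scale on which the Hessian varies. The fields $P_+$ and $P_-$ record how much convexity and concavity is guaranteed. By \ref{c1},
\begin{equation}\label{eucl}
|h|_x\le\Theta^{1+\eta/2}|h|.
\end{equation}
Integrating \ref{c3} along segments shows that $Q$ is slowly varying in the sense of H\"ormander \cite[Section~1.4]{Hor}: for $0<r\le c$,
\begin{equation}\label{slow}
|y-x|_x\le r\quad\Longrightarrow\quad|Q(y)-Q(x)|\preceq CrQ(x).
\end{equation}

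The next lemma provides a field $N$ of large rank whose kernel contains, at each point, a direction of convexity and a direction of concavity. The oscillations will have their frequencies in the row space of $N$.

\begin{lemma}\label{proj}
Given a configuration of size $\Theta$, let $L:=Q^{1/2}$. There is a symmetric field $\Pi$ with $0\le\Pi\le I$ such that $N:=\Pi L$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p1} $|(\partial_hN)v|\le C\tau^{-7}|h|_x\,Q(v)^{1/2}$ for all $v$.
\item\label{p2} At each point, $\Pi=\frac12I$ on a subspace of codimension at most $2k$.
\item\label{p3} At each point and for each sign, there is $v\ne0$ with $Nv=0$ and
\begin{equation}\label{good}
\pm D^2g(v)\ge(1-\tau)P_\pm(v)+\tfrac12\tau^2Q(v).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Normalization]
Set $\Omega:=(\partial_hL)L^{-1}$. In an eigenbasis of $L$, with eigenvalues $l_a$, we have $(\partial_hL)_{ab}=(\partial_hQ)_{ab}/(l_a+l_b)$. By \ref{c3}, $|(\partial_hQ)_{ab}|\le|h|_xl_al_b$. Hence $\|\Omega\|\le C|h|_x$.

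For a constant $E\in\Sym_m$ with $\|E\|\le\tau^2/10$, define
\[
U_\pm:=(1-\tau)P_\pm\mp D^2g+3Q+LEL,\qquad Z_\pm:=LU_\pm^{-1}L.
\]
Then $U_\pm\ge(1-\tau)P_\pm+Q$, so $0<Z_\pm\le I$. Since $\partial_h(LEL)=L(\Omega^\top E+E\Omega)L$, condition \ref{c3} gives $|\partial_hU_\pm|\preceq C|h|_xU_\pm$. From
\[
\partial_hZ_\pm=\Omega Z_\pm+Z_\pm\Omega^\top-LU_\pm^{-1}(\partial_hU_\pm)U_\pm^{-1}L
\]
we obtain
\begin{equation}\label{dZ}
\|\partial_hZ_\pm\|\le C|h|_x .
\end{equation}
Testing $U_\pm$ on the vector in \ref{c4} and using $P_\pm\ge\tau Q$, we also get
\begin{equation}\label{bottom}
\lambda_1(Z_\pm^{-1})\le3-\tfrac9{10}\tau^2 .
\end{equation}
\end{step}

\begin{step}[A spectral gap]
Let $z_1\ge z_2\ge\dots$ be the eigenvalues of $Z_\pm$. By \eqref{bottom}, $z_1\ge\frac13$. We claim that $E$ can be chosen so that, for both signs,
\begin{equation}\label{spec}
z_1-z_{k+1}\ge\tau^3\quad\text{everywhere.}
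\end{equation}
Choose $E$ uniformly in the ball of radius $\tau^2/10$. At a fixed point, $Z_\pm^{-1}$ is a fixed matrix plus $E$. If $z_1-z_{k+1}\le2\tau^3$ there, then $\lambda_{k+1}(Z_\pm^{-1})-\lambda_1(Z_\pm^{-1})\le C\tau^3$. By Lemma~\ref{mult}, this event has probability at most $C\tau^{k^2/2}=C\Theta^{-5m}$. Some $E$ therefore avoids it for both signs at all points of $\mathcal N$. Now \eqref{spec} follows from \eqref{dZ} and \eqref{eucl}.
\end{step}

\begin{step}[Two transversal subspaces]
Define
\[
K_\pm:=\tau^{-3}\big(Z_\pm-(z_1-\tau^3)I\big)_+,
\]
and let $W_\pm$ be the range of $K_\pm$. Then $0\le K_\pm\le I$, the number $1$ is an eigenvalue of $K_\pm$, and $\dim W_\pm\le k$ by \eqref{spec}. The positive part of a symmetric matrix is a Lipschitz function of the matrix, so $\|\partial_hK_\pm\|\le C\tau^{-3}|h|_x$.

The space $W_\pm$ is spanned by eigenvectors of $Z_\pm^{-1}$ with eigenvalue at most $\lambda_1(Z_\pm^{-1})+C\tau^3$. By \eqref{bottom}, $U_\pm(v)\le(3-\frac8{10}\tau^2)Q(v)$ whenever $Lv\in W_\pm$. From the definition of $U_\pm$, we conclude that
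\begin{equation}\label{onW}
\text{\eqref{good} holds whenever }Lv\in W_\pm .
\end{equation}

In particular, $H:=L^{-1}D^2g\,L^{-1}$ satisfies $\pm H(y)\ge\frac\tau2|y|^2$ on $W_\pm$, and $\|H\|\le1$. Let $y$ be a unit vector with $H(y)\le0$, and let $d$ be its distance to $W_+$. Comparing $y$ with its projection onto $W_+$ gives $0\ge\frac\tau2(1-d^2)-2d$, so $d\ge\tau/5$. Likewise, a unit vector with $H(y)\ge0$ has distance at least $\tau/5$ from $W_-$. The matrices $A_\pm:=I-K_\pm$ satisfy $A_\pm(y)\ge\operatorname{dist}(y,W_\pm)^2$, and therefore
\begin{equation}\label{trans}
B:=A_++A_-\ge\tfrac1{25}\tau^2I .
\end{equation}
\end{step}

\begin{step}[Conclusion]
Let $\Pi$ be the parallel sum \cite{AD} of $A_+$ and $A_-$:
\[
\Pi:=A_+B^{-1}A_-=A_+-A_+B^{-1}A_+=A_--A_-B^{-1}A_- .
\]
It is symmetric, satisfies $0\le\Pi\le A_\pm$, and equals $\frac12I$ on $(W_++W_-)^\perp$. This gives \ref{p2}. If $e\neq0$ and $K_\pm e=e$, then $\Pi e=0$ and $e\in W_\pm$. So \ref{p3} holds with $v=L^{-1}e$, by \eqref{onW}. Finally, \eqref{trans} gives $\|\partial_h\Pi\|\le C\tau^{-7}|h|_x$, and \ref{p1} follows from $\partial_hN=(\partial_h\Pi+\Pi\Omega)L$.\qedhere
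\end{step}
\end{proof}

\section{Proof of Theorem~\ref{sep}}\label{pfsep}

One stage of the iteration is described by the following proposition. Property~\ref{b} says that the convexity and concavity gained earlier are essentially kept. Property~\ref{c} says that one of the two is raised on every small ball.

\begin{prop}\label{stage}
Let $\Theta$ be large and let $(g,Q,P_\pm)$ be a configuration of size $\Theta$. There is a configuration $(g',Q',P'_\pm)$ of size $\Theta':=\Theta^{1+\eta}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\|g'-g\|_{C^1(\R^m)}\le\Theta^{-\eta/2}$ and $\|D^2(g'-g)\|\le\Theta'$;
\item\label{b} $P'_\pm\ge(1-\tau)P_\pm$;
\item\label{c} for each ball of radius $\Theta^{-1-2\eta}$ there is a sign such that $P'_\pm\ge\frac R2I$ on the whole ball.
\end{enumerate}
\end{prop}

\begin{proof}
Primes denote quantities associated with $\Theta'=T\Theta$. Thus
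\[
\mu'=\tau^{100}\mu/T,\qquad \tau'=\tau^{1+\eta},\qquad R'\ge2R .
\]
Let $\Pi$ and $N$ be given by Lemma~\ref{proj}, and set $S:=N^\top N\le Q$.

\setcounter{step}{0}
\begin{step}[The new ellipsoids]
Define
\[
Q':=2Q+\tfrac12TS,\qquad \widehat P_\pm:=(1-\tau)P_\pm+\tau TS .
\]
Then $I\le Q'\le TQ\le\Theta'I$. By Lemma~\ref{proj}\ref{p2},
\[
\det Q'=\det Q\cdot\det\big(2I+\tfrac12T\Pi^2\big)\ge(T/8)^{m-2k}\det Q\ge T^{(1-3\eta)m}\det Q .
\]
So $Q'$ satisfies \ref{c1}. We also have
\begin{equation}\label{compare}
\widehat P_\pm\ge\tfrac\tau4Q',\qquad |h|_x\le\tau^{50}T^{-1/2}|h|'_x .
\end{equation}

Lemma~\ref{proj}\ref{p1} gives $|(\partial_hS)(v)|\le C\tau^{-7}|h|_x\,S(v)^{1/2}Q(v)^{1/2}$. Hence
\[
|\partial_h(TS)|\preceq C\tau^{-7}T^{1/2}|h|_x(Q+TS)\le C\tau^{43}|h|'_xQ'.
\]
Together with \ref{c3} and \eqref{compare}, this yields
\begin{equation}\label{dQ}
|\partial_hQ'|\preceq C\tau^{43}|h|'_xQ',\qquad |\partial_h\widehat P_\pm|\preceq C\tau^{43}|h|'_x\widehat P_\pm .
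\end{equation}
\end{step}

\begin{step}[The oscillations]
Set
\[
r:=\tau^9T^{-1/2},\qquad \nu:=\tau^4r^2\mu=\tau^{22}\mu/T .
\]
Choose a maximal family of points $x_\beta$ in the torus such that the ellipsoids $\{x:|x-x_\beta|_{x_\beta}\le r/5\}$ are disjoint. Let $\mathcal E_\beta:=\{x:|x-x_\beta|_{x_\beta}\le r\}$. By \eqref{slow}, the concentric ellipsoids $\frac12\mathcal E_\beta$ cover the torus. By volume comparison, no point lies in more than $C$ of the $\mathcal E_\beta$. Let $\chi_\beta$ be the affine image of a fixed cutoff function, supported in $\mathcal E_\beta$ and equal to $1$ near $\frac12\mathcal E_\beta$. For $x\in\mathcal E_\beta$, Lemma~\ref{proj}\ref{p1} and \eqref{slow} give
\begin{equation}\label{freeze}
|(N(x)-N(x_\beta))v|\le C\tau^2T^{-1/2}\,Q(x)(v)^{1/2}.
\end{equation}

Let $\mathcal F$ consist of the vectors $e_a$ and $e_a+e_b$ with $a<b$, so that $\{f\otimes f:f\in\mathcal F\}$ is a basis of $\Sym_m$. For $f\in\mathcal F$, let $(a_{\beta f},b_{\beta f})$ be a point of the unit disc, to be chosen in Step~4. On $\mathcal E_\beta$, put
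\begin{gather*}
\xi_{\beta f}:=(T/\nu)^{1/2}N(x_\beta)^\top f,\\
\Gamma_{\beta f}(x):=a_{\beta f}\cos\big(\xi_{\beta f}\cdot(x-x_\beta)\big)+b_{\beta f}\sin\big(\xi_{\beta f}\cdot(x-x_\beta)\big).
\end{gather*}
We define the smooth periodic function $w$ and the new function $g'$ by
\[
w:=-c_0\nu\sum_{\beta,f}\chi_\beta\Gamma_{\beta f},\qquad g':=g+w .
\]

Let $\bar Q:=TS+\tau^4Q\le2Q'$. Differentiating $\chi_\beta$ in a direction $h$ costs a factor $C|h|_x/r=C(\tau^4Q(h)/\nu)^{1/2}$. Differentiating $\Gamma_{\beta f}$ costs $|\xi_{\beta f}\cdot h|$, which is at most $C(\bar Q(h)/\nu)^{1/2}$ by \eqref{freeze}. We can therefore fix $c_0=c_0(\eta)>0$ so that, for every choice of the coefficients,
\begin{equation}\label{w}
|D^iw[h_1,\dots,h_i]|\le\frac\nu2\prod_{l=1}^i\Big(\frac{\bar Q(h_l)}\nu\Big)^{1/2},\qquad0\le i\le3 .
\end{equation}
\end{step}

\begin{step}[Estimates for every choice of the coefficients]
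Since $\nu\Theta'=\tau^{22}\Theta^{-\eta}$, estimate \eqref{w} implies \ref{a}. It also gives $|D^2w|\preceq\frac12\bar Q$. Since $\mu'/\nu=\tau^{78}$, we obtain from \eqref{w}, \ref{c2}, \ref{c3} and \eqref{compare} that
\begin{equation}\label{dg}
|D^2g'|\preceq Q',\qquad|\partial_hD^2g'|\preceq C\tau^{39}|h|'_xQ' .
\end{equation}
Let $v$ be as in Lemma~\ref{proj}\ref{p3}. Then $S(v)=0$, so $|D^2w(v)|\le\frac12\tau^4Q(v)$. By \eqref{good}, at each point and for each sign,
\begin{equation}\label{kept}
\pm D^2g'(v)\ge\widehat P_\pm(v)\quad\text{for some }v\ne0 .
\end{equation}
\end{step}

\begin{step}[Choice of the coefficients]
We claim that the coefficients can be chosen so that, at every point,
\begin{equation}\label{large}
|D^2g'(v)|\ge6\tau T\,(Q+RI)(v)\quad\text{for some }v\neq0 .
\end{equation}
Take the pairs $(a_{\beta f},b_{\beta f})$ independent and uniformly distributed in the unit disc. Fix a point $x$ and an index $\beta$ with $x\in\frac12\mathcal E_\beta$.

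By \ref{c1}, at least $m/2$ eigenvalues of $Q(x)$ are at least $R$. Intersect the span of the corresponding eigenvectors with the preimage under $L(x)$ of the subspace in Lemma~\ref{proj}\ref{p2}. This gives a subspace $V$ of dimension at least $m/2-2k\ge m/4$ on which $R|v|^2\le Q(v)$ and $|N(x)v|=\frac12Q(v)^{1/2}$. By \eqref{freeze},
\begin{equation}\label{iso}
\tfrac14Q(v)^{1/2}\le|N(x_\beta)v|\le Q(v)^{1/2}\quad\text{on }V .
\end{equation}

As $\chi_\beta=1$ near $x$, we have
\[
D^2g'(x)(v)=c_0T\,J\big(N(x_\beta)v\big)+J_0(v),\qquad J:=\sum_{f\in\mathcal F}\Gamma_{\beta f}(x)\,f\otimes f,
\]
where $J_0$ does not involve the coefficients with index $\beta$. Each $\Gamma_{\beta f}(x)$ is distributed as one coordinate of a uniform point of the disc, and these variables are independent. Hence $J$ is bounded by $C$ and has a density bounded by $C$ in $\Sym_m$. The same is true of the restriction of $J$ to $N(x_\beta)V$, which takes values in a space of forms of dimension at least $m^2/32$.

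Suppose that $|D^2g'(x)(v)|\le14\tau TQ(v)$ for all $v\in V$. By \eqref{iso}, this restriction then lies within $C\tau$ of a form determined by $J_0$. Conditioning on $J_0$, we see that this event has probability at most
\[
C\tau^{m^2/32}\le C\tau^{k^2/2}=C\Theta^{-5m}.
\]
Some choice of the coefficients therefore avoids it at all points of $\mathcal N$. At each of these points there is then a unit vector $v$ with
\[
|D^2g'(v)|\ge7\tau T\,(Q+RI)(v).
\]
By \eqref{dg}, \ref{c3} and \eqref{eucl}, the fields $D^2g'$ and $TQ$ have Lipschitz constants at most $\Theta^{5/2}$. Since $\tau T(Q+RI)(v)\ge1$, inequality \eqref{large} holds within distance $\Theta^{-3}$ of $\mathcal N$, that is, everywhere.
\end{step}

\begin{step}[The new fields $P'_\pm$]
Define
\[
\sigma_\pm(x):=\max_{v\neq0}\frac{\pm D^2g'(v)}{(\widehat P_\pm+RI)(v)} .
\]
By \ref{c2}, $\widehat P_\pm+RI\le2\tau T(Q+RI)$. Hence \eqref{large} gives $\max\{\sigma_+,\sigma_-\}\ge3$ everywhere. By \eqref{compare}, \eqref{dQ} and \eqref{dg}, each of the quotients is bounded by $4/\tau$, and
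\begin{equation}\label{dsigma}
|\partial_h\sigma_\pm|\le C\tau^{38}|h|'_x .
\end{equation}
We set
\[
s_\pm:=\min\{(\sigma_\pm-1)_+,1\},\qquad P'_\pm:=\widehat P_\pm+(R^{s_\pm}-1)I .
\]
Then \ref{b} holds. Conditions \ref{c2}--\ref{c4} for the new configuration are checked as follows.

For \ref{c2}, use \eqref{dg}, the lower bound $P'_\pm\ge\frac\tau4Q'\ge\tau'Q'$, and the upper bound
\[
P'_\pm\le Q+\tau TS+2RI\le Q'+R'I .
\]
For \ref{c3}, the bounds for $Q'$ and $D^2g'$ follow from \eqref{dQ} and \eqref{dg}. Since $P'_\pm\ge\frac\tau4R^{s_\pm}I$, estimates \eqref{dQ} and \eqref{dsigma} give
\[
|\partial_hP'_\pm|\preceq C\tau^{37}(\log\Theta)\,|h|'_xP'_\pm\le|h|'_xP'_\pm .
\]
Condition \ref{c4} is \eqref{kept} at points where $s_\pm=0$. Where $s_\pm>0$, it follows from $\sigma_\pm>1$ and $P'_\pm\le\widehat P_\pm+RI$.

It remains to prove \ref{c}. We have $|h|'_x\le(\Theta')^{1+\eta/2}|h|\le\Theta^{1+2\eta}|h|$. At the center of a ball of radius $\Theta^{-1-2\eta}$, one of $\sigma_\pm$ is at least $3$. By \eqref{dsigma}, it is at least $2$ on the whole ball. There $s_\pm=1$, and so $P'_\pm\ge(R-1)I\ge\frac R2I$.\qedhere
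\end{step}
\end{proof}

We can now complete the construction.

\begin{proof}[Proof of Theorem~\ref{sep}]
Choose $\eta$ so that $(1+\eta)(1+2\eta)\le q(1-6\eta)$. Let $\Theta_j:=\Theta_0^{(1+\eta)^j}$, with corresponding parameters $\tau_j$ and $R_j$. Take $\Theta_0$ so large that Proposition~\ref{stage} applies at every stage and $\prod_j(1-\tau_j)\ge\frac12$. The data
\[
g_0(x):=\tfrac12\Theta_0(x_1^2-x_2^2),\qquad Q_0=P_{\pm,0}:=\Theta_0I
\]
form a configuration of size $\Theta_0$. Proposition~\ref{stage} then produces configurations $(g_j,Q_j,P_{\pm,j})$ of size $\Theta_j$.

Let $\alpha:=\eta/4$. By \ref{a} and interpolation,
\[
\|g_{j+1}-g_j\|_{C^{1,\alpha}}\le C\Theta_j^{-\eta(1-\alpha)/2+\alpha(1+\eta)},
\]
and the exponent is negative. Thus $g_j$ converges to a function $g\in C^{1,\alpha}_{\rm loc}(\R^m)$.

Suppose that $g$ has an upper Hessian $X\le\rho I$ at $x$ and a lower Hessian $Y\ge-\rho I$ at $y$. By uniform convergence, there are points $x_l\to x$ and $y_l\to y$ such that, for large $l$,
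\begin{equation}\label{limit}
D^2g_l(x_l)\le(\rho+1)I,\qquad -D^2g_l(y_l)\le(\rho+1)I .
\end{equation}
Let $j$ be the least index with $R_j>4(\rho+1)$, so that $\Theta_j\le C\rho^{(1+\eta)/(1-6\eta)}$. Let $B$ be the open ball with center $x$ and radius $\Theta_j^{-1-2\eta}$. By \ref{c} and \ref{b}, there is a sign such that $P_{\pm,l}\ge\frac14R_jI$ on $B$ for all $l>j$. For this sign, \ref{c4} gives
\[
\lambda_m(\pm D^2g_l)>\rho+1\quad\text{on }B,\text{ for all }l>j .
\]
The first inequality in \eqref{limit} excludes the plus sign. The second then forces $y\notin B$. Therefore
\[
|x-y|\ge\Theta_j^{-1-2\eta}\ge c\rho^{-q}.\qedhere
\]
\end{proof}

\end{document}
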